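# A short proof of Schlue's theorem on optical functions in de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlue's theorem gives uniform estimates for double null foliations of de Sitter space constructed from a final null cone with almost constant mass aspect. Its proof is a bootstrap on the null structure equations, combined with uniformization and Hodge systems on the evolving spheres. We give a short direct proof. The inverse conformal factor $s$ of the spheres solves the Hamilton–Jacobi equation $s_y+|\nabla s|^2+s^2=1$ on the unit sphere, and every quantity in the theorem is an explicit expression in $s$. We need fewer assumptions on the data, and we show that none of the four supplementary assumptions we keep can be omitted.

## 1. Introduction

### 1.1 Setting

With $\Lambda=3$, the expanding region of de Sitter space is
$$g=-4(\rho^2-1)\,du^*dv+\rho^2\gamma,\qquad \rho=-\coth(u^*+v),\qquad u^*+v<0,$$
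where $\gamma$ is the metric of the unit sphere. The cones $C_+=\{u^*=0\}$ and $\underline C_+=\{v=0\}$ meet at future infinity. In the notation of [S], we have normalised $u_+=v_+=0$.

We keep $v$ and replace $u^*$ by a new optical function $u$. The data are a smooth foliation of the end of $\underline C_+$ by cross-sections $S_u^+$, $u<0$, which tend to infinity as $u\to0$. The level set $C_u$ is the null hypersurface through $S_u^+$ transversal to $\underline C_+$.

Let $S_{u,v}$ be the surfaces of constant $u$ and $v$, with metric $g_S$, connection $\nabla_S$, Gauss curvature $K$ and area $4\pi r^2$. An overline denotes the average over $S_{u,v}$, and $\|\xi\|_S=(\overline{|\xi|^4})^{1/4}$. We use the conventions of [C, Chapter 1]:
$$g=-4\Omega^2du\,dv+(g_S)_{AB}(d\theta^A-b^Adv)(d\theta^B-b^Bdv),\qquad \underline L=\partial_u,\quad L=\partial_v+b,$$
$$2\Omega\underline\chi=\partial_ug_S,\qquad 2\Omega\chi=\partial_vg_S+\mathcal L_bg_S,\qquad \omega=L\log\Omega,\qquad \underline\omega=\underline L\log\Omega,$$
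$$\partial_ub=4\Omega^2\zeta^\sharp,\qquad \eta=\zeta+\nabla_S\log\Omega,\qquad \underline\eta=-\zeta+\nabla_S\log\Omega.$$
The mass aspect function and its oscillating part are
$$\breve\mu=K-\operatorname{div}_S\eta+\tfrac12\operatorname{tr}\chi\operatorname{tr}\underline\chi-2,\qquad \tilde\mu=\breve\mu-\overline{\breve\mu}.$$

The bounds to be proved, called (A:I) and (A:II) in [S, §2.2], are:

- **(I.i)** $\operatorname{tr}\chi\ge1$.
- **(I.ii)** $|2\omega-\Omega\operatorname{tr}\chi|\lesssim1$.
- **(I.iii)** $|\Omega\operatorname{tr}\chi-\overline{\Omega\operatorname{tr}\chi}|\lesssim1$.
- **(II)** $\Omega^2|\nabla_S\omega|+\|\Omega^3\nabla_S^2\omega\|_S\lesssim1$.

We write (I′) and (II′) for the conjugate bounds, with $\underline\chi,\underline\omega$ in place of $\chi,\omega$.

### 1.2 The theorem

All hypotheses concern only the spheres $S_u^+$. The normalisation and the main hypothesis are:

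- **(N)** $\Omega/\rho\to1$ uniformly as $u\to0$.
- **(M)** $r^3\|\tilde\mu\|_S+r^4\|\nabla_S\tilde\mu\|_S\lesssim1$.

The supplementary conditions are:

- **(H1)** $\|(\Omega\nabla_S)^2(\Omega\operatorname{tr}\chi)\|_S\lesssim1$.
- **(H2)** $\|\Omega^2\Delta_S\underline\omega\|_S\lesssim1/r$.
- **(H3)** $\big|\frac{d}{du}\overline{\log(\Omega/r)}\big|\lesssim1$.
- **(H4)** $\|\Omega^2\Delta_S\omega\|_S\to0$ as $u\to0$.

**Theorem.** *Assume (N) and (M). For some $\epsilon>0$ the data extend to a smooth double null foliation on $\mathcal D=\{-\epsilon\le u<0,\ -1\le v\le0\}$, which fills the region between $C_{-\epsilon}$ and $C_+$. On $\mathcal D$ we have $g_S=r^2e^{2\psi}\gamma$ and $r\simeq(|u|+|v|)^{-1}$, and the following hold.*

*(a) The conformal factor and the torsion satisfy*
$$|\psi|+r|\nabla_S\psi|+r^2\|\nabla_S^2\psi\|_S\lesssim|u|,\tag{1}$$
$$r^2|\eta|+r^2|\underline\eta|+r^3\|\nabla_S\eta\|_S+r^3\|\nabla_S\underline\eta\|_S\lesssim1.\tag{2}$$
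*Moreover $\Omega\simeq r$, and (I.i–iii), (I′.i) and (I′.iii) hold. The bound (I′.ii) holds on $\mathcal D$ if it holds on $\underline C_+$.*

*(b) If (H1)–(H4) also hold, then all of (I), (I′), (II), (II′) hold on $\mathcal D$. Conversely, these bounds imply (H2)–(H4).*

The implied constants depend only on those in the hypotheses, which need not be small. The number $\epsilon$ depends also on the rate of convergence in (N).

### 1.3 Comparison with Schlue's statement

The main theorem of [S] ("Precise version", §1.2) asserts (I), (I′), (II), (II′) and bounds contained in (1) and (2). Its statement displays only (M). It is made within the set-up of [S, §2.1], which prescribes spherically symmetric data on $C_+$ and announces "further assumptions on the foliation" in later sections. Each of our other hypotheses comes from there.

| Hypothesis | Source in [S] |
|---|---|
| (N) | The datum $\Omega^2=r^2-1$ on $C_+$, §2.1.1. See the remark in §4 below. |
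| (H1) | The bound on $D_2$ in the proposition of §7.1. |
| (H2) | The hypothesis of the second proposition of §7.4. |
| (H3) | A weakening of the gauge condition $\overline{\log(\Omega/r)}=0$, §2.3.4. |
| (H4) | The vanishing of the boundary term at $u=u_+$ in the proof of the first proposition of §7.4, in the case $v=v_+$. |

In [S], (H4) is treated as part of the symmetric data on $C_+$. We list it because it does not follow from the other conditions. Section 6 shows that the conclusion is false if any one of (H1)–(H4) is omitted. So the theorem of [S] must be read with its supplementary assumptions, and the theorem above contains it. Section 6 also gives the open set of data in its "Informal version".

### 1.4 Previous work and what is new

To my knowledge, the only previous proof is the one in [S, §§5–7]. It follows Christodoulou [C] and uses a mass aspect function modelled on Klainerman–Nicolò [KN]. It takes (I)–(II′) as bootstrap assumptions and proves transport estimates for each connection coefficient. It then establishes isoperimetric, uniformization and elliptic estimates on the unknown spheres, and finally treats several coupled transport–elliptic systems.

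The motivation was the decay theorem of [S2]. The underlying stability problem has since been solved in other gauges [FS, HV].

The proof below replaces this scheme by explicit formulas (§2), one estimate on the data (§3), and Gronwall's inequality for one scalar equation (§4). It has no bootstrap, and all analysis takes place on the fixed unit sphere. It also gives more:

- Estimates (1) and (2) need none of the supplementary assumptions.
- We never assume the bounds on $\Omega\hat\chi$, $\Omega\nabla_S(\Omega\chi)$, $\Omega^2\underline\eta$ and $\Omega^3\nabla_S\underline\eta$ that [S] imposes on $\underline C_+$.
- The range of $v$ does not shrink with the size of the data.

The description of sections of a light cone by conformal factors is classical; see [L, W]. Graphs over round spheres also appear in [S, §8], but are not used there to prove the theorem. The use of the Liouville energy as a Lyapunov function is familiar from [OPS]. Onofri-type inequalities are used to control almost round spheres in [KS, KW].

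Our argument exploits the exact de Sitter metric, which is the setting of the theorem. The scheme of [S] was also intended as a model for spacetimes with nonzero Weyl curvature, about which we claim nothing.

### 1.5 Tools

From now on $\nabla$, $\Delta$ and all norms without the subscript $S$ refer to $(\mathbb S^2,\gamma)$. An integral without limits is over $\mathbb S^2$, with total mass one. Put
$$[w]_k=\|\nabla w\|_{W^{k-1,4}},\qquad 1\le k\le4.$$
We use four standard facts.

- **(F1) Sobolev.** We have $\operatorname{osc}w\lesssim[w]_1$, and $\|\nabla w\|_{C^{k-2}}\lesssim[w]_k$ for $k\ge2$. The space $W^{k,4}$ is an algebra.
- **(F2) Elliptic regularity.** We have $[w]_{k+2}\lesssim\|\Delta w\|_{W^{k,4}}$ for $k=0,1,2$. Since $\int\Delta w=0$, also $[w]_4\lesssim[\Delta w]_2$.
- **(F3) Chain rule.** Let $w\simeq c$ for a constant $c>0$. If one of $c^{-1}[w]_k$ and $[\log w]_k$ is $\lesssim1$, then the two are comparable.
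- **(F4) Onofri's inequality [O].** If $\int e^{2w}=1$, then $\int(|\nabla w|^2+2w)\ge0$.

Fact (F4) serves only to remove an assumption made in [S].

## 2. Reduction to one scalar equation

Put $t=-u$, $y=-v$ and $\sigma=1/\rho$. Then
$$g=\sigma^{-2}\big(-4\,d\sigma\,dy+4(1-\sigma^2)\,dy^2+\gamma\big),\qquad C_+=\{\sigma=\tanh y\}.$$
Write $S_u^+$ as the graph $\sigma=f(t,\theta)$, so that $f_t>0$ and $f\to0$ as $t\to0$. We seek $C_u$ as a graph $\sigma=s(t,y,\theta)$ with $s_t>0$. Substituting and completing the square gives
$$s^2g=-4s_t\,dt\,dy+|d\theta-2\nabla s\,dy|_\gamma^2+4\big(1-s^2-|\nabla s|^2-s_y\big)dy^2.$$
Hence $u$ is an optical function with the given data exactly when
$$s_y+|\nabla s|^2+s^2=1,\qquad s|_{y=0}=f.\tag{3}$$
In that case $g_S=s^{-2}\gamma$, $\Omega^2=s_t/s^2$ and $b=-2\nabla s$. Define
$$\psi=-\log(rs),\qquad \lambda=\log s_t,\qquad T=\partial_y+2\nabla s\cdot\nabla=-L.$$
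Then $g_S=r^2e^{2\psi}\gamma$, $\int e^{2\psi}=1$ and $\log(\Omega/r)=\frac12\lambda+\psi$. Equation (3) and its first two $t$-derivatives give
$$Ts=1-s^2+|\nabla s|^2,\qquad T\lambda=-2s,\qquad T\lambda_t=-2e^\lambda(1+|\nabla\lambda|^2).\tag{4}$$

**Lemma 1.** *With $d$ the differential on the sphere,*
$$\omega=\frac{1+|\nabla s|^2}{s},\qquad 2\omega-\Omega\operatorname{tr}\chi=2s+2\Delta s,\tag{5}$$
$$\Omega\operatorname{tr}\underline\chi=\frac{2s_t}{s},\qquad 2\underline\omega-\Omega\operatorname{tr}\underline\chi=-\lambda_t,\tag{6}$$
$$\eta=d(\lambda+\psi),\qquad \underline\eta=d\psi,\tag{7}$$
$$\operatorname{tr}\underline\chi=2e^{\lambda/2},\qquad \operatorname{tr}\chi=2e^{-\lambda/2}(1-K),\qquad K=s^2+s\Delta s-|\nabla s|^2,\tag{8}$$
$$1+\Delta\lambda=e^{2\psi}(1-r^2\tilde\mu).\tag{9}$$

*Proof.* Apply $L=-T$ and $\underline L=-\partial_t$ to $\log\Omega=\frac12\lambda-\log s$. This gives $\omega=s+Ts/s$ and $\underline\omega=s_t/s-\frac12\lambda_t$. The traces of the definitions of $\chi$ and $\underline\chi$ are
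$$\Omega\operatorname{tr}\chi=L\log s^{-2}+\operatorname{div}_\gamma b=2Ts/s-2\Delta s,\qquad \Omega\operatorname{tr}\underline\chi=\underline L\log s^{-2}=2s_t/s.$$
Together with (4) and the conformal change formula $K=s^2(1+\Delta\log s)$, these prove (5), (6) and (8).

Next, $\partial_ub=2\nabla s_t$ gives $\zeta=\frac12d\lambda$, and hence (7). Finally, by (7) and (8),
$$\breve\mu=-K-\operatorname{div}_S\eta=-s^2(1+\Delta\lambda).$$
Its average over $S_{u,v}$ is $-r^{-2}$, which gives (9). ∎

## 3. The data

Throughout, $0<t\le\epsilon$ with $\epsilon$ small.

**Lemma 2.** *Under (N) and (M), on $y=0$ we have $[\lambda]_3\lesssim t$ and $[f]_3\lesssim t^2$.*

*Proof.* Condition (N) says that $f_t\to1$ uniformly. Hence $f/t\to1$, $rt\to1$ and $\psi\to0$ uniformly. With $m=r^2\tilde\mu$, condition (M) then says $\|m\|_{W^{1,4}}\lesssim t$. By (9) and (F2),
$$[\lambda]_k\lesssim\|\psi\|_{W^{k-2,4}}+t,\qquad k=2,3.\tag{10}$$
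Since $f=\int_0^te^\lambda\,d\tau$, (F3) gives
$$[\psi]_k\simeq t^{-1}[f]_k\lesssim\sup_{(0,t]}[\lambda]_k\qquad\text{whenever the supremum is}\lesssim1.\tag{11}$$
It therefore suffices to prove
$$\|\psi\|_{L^4}\lesssim t.\tag{12}$$
Indeed, (10) and (11) with $k=2$ then give $[\psi]_2\lesssim t$, and with $k=3$ they give the lemma.

If one assumes $\Omega^2|\underline\eta|_{g_S}\lesssim1$ on $\underline C_+$, as [S, §7.1] does, then (12) is immediate from $\underline\eta=d\psi$ and $\int e^{2\psi}=1$. We prove (12) without that assumption.

Let $E(t)=\int(|\nabla\psi|^2+2\psi)$. By (F4), $E\ge0$. By (10) and (11) with $k=2$, we have $[\psi]_2\to0$, so $E\to0$ as $t\to0$.

Put $a=f_t/f=re^{\lambda+\psi}$. Then $a\le2/t$ and $\nabla\psi_t=-\nabla a$, and (9) reads
$$1-\Delta\psi=e^{2\psi}(1-m)-\Delta\log a.$$
Since $\int e^{2\psi}\psi_t=0$, integration by parts gives
$$\tfrac12E'=\int(1-\Delta\psi)\psi_t=-\int\frac{|\nabla\psi_t|^2}{a}-\int e^{2\psi}m\,\psi_t.$$
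Let $X=\|\nabla\psi_t\|_{L^2}$. As $\int e^{2\psi}m=0$, Poincaré's inequality bounds the last term by $CtX$. Therefore
$$\tfrac12E'\le-\tfrac t2X^2+CtX\le-\tfrac t4X^2+C^2t.$$
Integrating, and using $E(t)\ge0=E(0+)$, we get $\int_0^t\tau X^2d\tau\lesssim t^2$. By Cauchy–Schwarz, $\int_{t/2}^tX\,d\tau\lesssim t$. Summing over dyadic intervals,
$$\|\nabla\psi\|_{L^2}\le\int_0^tX\,d\tau\lesssim t.$$
Finally, $-\frac12\|\nabla\psi\|_{L^2}^2\le\int\psi\le0$ by (F4) and Jensen's inequality. Poincaré's inequality and the embedding $W^{1,2}\subset L^4$ now give (12). ∎

## 4. Solving the equation

**Existence.** For fixed $t$, the characteristic system of (3) for $(\theta,p,z)=(\theta,\nabla s,s)$ is
$$\dot\theta=2p,\qquad \frac{Dp}{dy}=-2zp,\qquad \dot z=1-z^2+|p|^2,$$
where $D/dy$ is the covariant derivative. For zero data, $\theta$ is constant, $p=0$ and $z=\tanh y$.

By Lemma 2, $\|f\|_{C^2}\lesssim t$. By smooth dependence on initial values, the solution with data $(\theta_0,\nabla f(\theta_0),f(\theta_0))$ exists for $0\le y\le1$. As a function of $\theta_0$, it is $O(t)$-close in $C^1$ to the solution with zero data. In particular $\theta_0\mapsto\theta(y)$ is $C^1$-close to the identity, so it is a diffeomorphism of $\mathbb S^2$.

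The method of characteristics thus gives a unique solution of (3), smooth in $(t,y,\theta)$, with
$$\|s-\tanh y\|_{C^2(\mathbb S^2)}\lesssim t.\tag{13}$$
Integrating $Ts_t=-2ss_t$ along characteristics gives, uniformly as $t\to0$,
$$s_t=(1+o(1))\cosh^{-2}y.\tag{14}$$
So the graphs $C_u$ foliate the region between $C_{-\epsilon}$ and $C_+$. Also $s=\tanh y+\int_0^ts_t\,d\tau\simeq t+y$, whence
$$\Omega\simeq r\simeq s^{-1}\simeq(t+y)^{-1},\qquad rt\lesssim1.\tag{15}$$

**Remark.** Equation (14) says that $\Omega^2$ takes the value $\rho^2-1$ on $C_+$, as prescribed in [S]. Conversely, that prescription means $\lambda\to-2\log\cosh y$ as $t\to0$, uniformly in $\theta$, for each small $y>0$. Since $|T\lambda|\le2$, letting $y\to0$ gives (N).

**Lemma 3.** *For each fixed $t$, with suprema over $0\le y\le1$:*

1. *$\sup[s]_k\lesssim[f]_k$ for $k=2,3,4$.*
2. *If $k\in\{2,3\}$ and $[f]_{k+1}\lesssim1$, then $\sup[w]_k\lesssim[w|_{y=0}]_k+\sup[Tw]_k$ for every smooth $w$.*

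*Proof.* We have $\frac d{dy}\int w^4=4\int w^3\,Tw+2\int w^4\Delta s$. So by (13),
$$\|w(y)\|_{L^4}\lesssim\|w(0)\|_{L^4}+\int_0^y\|Tw\|_{L^4}\,dy'.\tag{16}$$
Let $R^\alpha$ denote a product of $|\alpha|$ of the three rotation fields of $\mathbb S^2$. Then $[w]_k\simeq\sum_{1\le|\alpha|\le k}\|R^\alpha w\|_{L^4}$. Rotations are Killing fields, so they obey the Leibniz rule on $\nabla w_1\cdot\nabla w_2$. In the Leibniz sums below, $|\beta|+|\delta|=|\alpha|\le k$.

For the first claim, apply $R^\alpha$ to (3):
$$TR^\alpha s=-2sR^\alpha s-\sum_{|\beta|,|\delta|\ge1}\big(\nabla R^\beta s\cdot\nabla R^\delta s+R^\beta s\,R^\delta s\big).$$
If $k\le3$, one of $\beta,\delta$ has length one, and the corresponding factor is bounded by (13). So the right side is $\lesssim[s]_k$ in $L^4$, and (16) and Gronwall's inequality give the claim. In particular $[s]_3\lesssim t^2$. For $k=4$, the only terms not of this form have $|\beta|=|\delta|=2$. By (F1) they are $\lesssim[s]_3[s]_4\lesssim[s]_4$ in $L^4$, and the same argument applies.

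For the second claim,
$$TR^\alpha w=R^\alpha Tw-2\sum_{|\beta|\ge1}\nabla R^\beta s\cdot\nabla R^\delta w.$$
In each product, put the first factor in $L^\infty$ if $|\beta|<k$, and the second if $|\beta|=k$. By (F1) and the first claim, the sum is $\lesssim[s]_{k+1}[w]_k\lesssim[w]_k$ in $L^4$. Conclude by (16) and Gronwall's inequality. ∎

## 5. Proof of the theorem

### Part (a)

Lemmas 2 and 3, the equation $T\lambda=-2s$, (F3) and (15) give on $\mathcal D$
$$[s]_3\lesssim t^2,\qquad[\lambda]_2\lesssim t,\qquad[\psi]_2\simeq r[s]_2\lesssim t.\tag{17}$$
By (F3) again,
$$[1/s]_2\simeq r[\psi]_2,\qquad[s_t/s]_2\simeq r[\lambda+\psi]_2,\qquad[\Omega^2]_2\simeq r^2[\log\Omega]_2.\tag{18}$$
By (5) and the algebra property,
$$[\omega-1/s]_2\lesssim r[s]_3^2\lesssim t^3.\tag{19}$$

Since $\int e^{2\psi}=1$, the function $\psi$ vanishes somewhere on each sphere. Thus $\|\psi\|_{C^1}\lesssim t$. The identity
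$$\nabla_S^2w=\nabla^2w-d\psi\otimes dw-dw\otimes d\psi+(\nabla\psi\cdot\nabla w)\gamma$$
then shows that, for every function $w$,
$$r|\nabla_Sw|_{g_S}+r^2\|\nabla_S^2w\|_S\lesssim[w]_2.\tag{20}$$

We can now read off the conclusions.

- Estimates (1) and (2) follow from (20) with $w=\psi$ and $w=\lambda+\psi$, using (7), (17) and $rt\lesssim1$.
- By (8), (13) and (14), both $\operatorname{tr}\chi$ and $\operatorname{tr}\underline\chi$ equal $2/\cosh y+o(1)$. As $2/\cosh1>1$, this gives (I.i) and (I′.i).
- Bound (I.ii) follows from (5) and (13).
- By (17)–(19), $[\omega]_2+[s_t/s]_2\lesssim1$. With (I.ii), (6) and (F1), this gives (I.iii) and (I′.iii).
- By (4), (14) and (17), $|T\lambda_t|\lesssim1$. By (6), the bound (I′.ii) therefore propagates from $\underline C_+$ to $\mathcal D$.

### Part (b)

*Step 1: the hypotheses.* On $y=0$, conditions (H1)–(H4) are equivalent, respectively, to
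$$[f]_4\lesssim1,\qquad[\underline\omega]_2\lesssim t,\qquad|\overline{\lambda_t}|\lesssim1,\qquad[1/f]_2\to0.\tag{21}$$

For (H2) and (H4), use $\Omega^2\Delta_S=e^\lambda\Delta$, (F2) and (19).

For (H1), let $w=\Omega\operatorname{tr}\chi$. The trace of $(\Omega\nabla_S)^2w$ is $e^\lambda(\Delta w+\nabla\log\Omega\cdot\nabla w)$, and $|\nabla\log\Omega|\lesssim t$. So (H1) gives $[w]_2\lesssim1+t[w]_2$, hence $[w]_2\lesssim1$. The converse follows from (20). Now $w=2\omega-2f-2\Delta f$ and $[\omega]_2+[f]_2\lesssim1$. So by (F2), $[w]_2\lesssim1$ is equivalent to $[f]_4\lesssim1$.

For (H3), note that $\overline{\psi_t}=0$ and $\operatorname{osc}\psi_t=\operatorname{osc}(f_t/f)\lesssim1$, so $|\psi_t|\lesssim1$. Hence
$$\frac d{dt}\overline{\log(\Omega/r)}=\frac d{dt}\int(\tfrac12\lambda+\psi)e^{2\psi}=\tfrac12\overline{\lambda_t}+O(1).$$

This proves (21). It also proves the converse assertion in (b): (I′.ii) implies (H3) by (6), while (II′) and (II) directly imply (H2) and (H4).

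*Step 2: two integrations on $y=0$.* We have
$$\partial_t\log\Omega=-\underline\omega,\qquad\partial_t(1/f)=-\Omega^2.$$
By (17), $[\log\Omega]_2\to0$ as $t\to0$. The first equation and (21) therefore give $[\log\Omega]_2\lesssim t^2$, so $[\Omega^2]_2\lesssim1$ by (18). The second equation and (21) now give $[1/f]_2\lesssim t$, that is, $[\psi]_2\lesssim t^2$.

Since $\lambda=2\log(\Omega/r)-2\psi$ and $\lambda_t=2f_t/f-2\underline\omega$, it follows from (17) and (18) that
$$[f]_2\lesssim t^3,\qquad[\lambda]_2\lesssim t^2,\qquad[\lambda_t]_2\lesssim t\qquad\text{on }y=0.\tag{22}$$
As $|\overline{\lambda_t}|\lesssim1$, we get $|\lambda_t|\lesssim1$ on $y=0$. By part (a), (I′.ii) holds on $\mathcal D$.

*Step 3: propagation.* Since $[f]_4\lesssim1$, the second part of Lemma 3 applies for both $k=2$ and $k=3$. With (22), Lemma 2 and $T\lambda=-2s$, Lemma 3 gives on $\mathcal D$
$$[s]_2\lesssim t^3,\qquad[\lambda]_2\lesssim t^2,\qquad[\lambda]_3\lesssim t.$$
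In particular $[\psi]_2\lesssim rt^3\lesssim t^2$. By (4) and the algebra property, $[T\lambda_t]_2\lesssim t$. So $[\lambda_t]_2\lesssim t$ on $\mathcal D$, by (22) and Lemma 3. Now (6), (18) and (19) give
$$[\omega]_2\lesssim r[\psi]_2+t^3\lesssim t,\qquad[\underline\omega]_2\lesssim r[\lambda+\psi]_2+[\lambda_t]_2\lesssim t.$$
By (20) and (15), these imply (II) and (II′). The theorem is proved. ∎

## 6. Admissible data and sharpness

This section is not needed for the proof above.

**An open set of data.** Suppose $f(0+,\cdot)=0$ and
$$\sup_t\ t^{-1}\|f_t-1\|_{W^{3,4}}<B\tag{23}$$
for some $B$, however large. Then (N) holds, and $\lambda$ and $\psi$ are $O(t)$ in $W^{3,4}$ for small $t$. By (9), $r^2\tilde\mu=1-e^{-2\psi}(1+\Delta\lambda)$ is $O(t)$ in $W^{1,4}$, which is (M). So part (a) holds uniformly on the open set (23). This is the informal version of the theorem in [S].

By (21), all the hypotheses hold for $f=t+t^3\phi(t,\theta)$ with any $\phi$ that is smooth up to $t=0$.

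**Proposition.** *For each of (H1)–(H4) there are smooth data satisfying (N), (M) and the other three conditions, for which the conclusion of (b) fails in every neighbourhood of $u=v=0$.*

*Proof.* Let $\vartheta$ be the polar angle and $x=\cos\vartheta$. Each example satisfies (23), and the three remaining conditions are read off from (21).

*Without (H4).* Take $1/f=1/t+x$. On $y=0$ we have $\Omega=\underline\omega=1/t$ and $\omega=1/t+x+O(t^3)$ in $C^1$. So $\Omega^2|\nabla_S\omega|_{g_S}\simeq1/t$ on the equator, and (II) fails.

*Without (H3).* Take $f_t=1+t\sin(1/t)$. Then $\lambda_t$ is unbounded, and (I′.ii) fails.

*Without (H2).* Take $f=t+t^4\sin(1/t)\,x$. On $y=0$ we have $2\underline\omega=2/t+x\sin(1/t)+O(t)$ in $C^1$, and (II′) fails.

*Without (H1).* Let $t_n=2^{-n}$, and let $\kappa\in C_c^\infty(\frac34,\frac32)$ equal $1$ near $1$. Take
$$f=t+t^3x+\sum_nt_n^3\,\kappa(t/t_n)\,\phi_n(\vartheta).$$
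Here $\phi_n$ is $A_n(\vartheta-\frac\pi2)^3/6$ times a cutoff at scale $\delta_n$ around the equator. Its $W^{3,4}$ norm is $O(|A_n|\delta_n^{1/4})$, so for any $A_n$ we can choose $\delta_n$ to make this norm at most $1$. Then $\|\partial_t^j(f-t)\|_{W^{3,4}}\lesssim t^{3-j}$ for $j\le2$. This gives (23) and (H2)–(H4), uniformly in the $A_n$.

The solution $s$ is axisymmetric. Follow the characteristic starting at $(t,\vartheta)=(t_n,\frac\pi2)$. Along it, the $(t,\vartheta)$-derivatives of $s$ of order at most two solve a closed system of ODEs, and so do not depend on $A_n$. For $(Y_1,Y_2,Y_3)=(s_{\vartheta\vartheta\vartheta},s_{t\vartheta\vartheta},s_{tt\vartheta})$, differentiating (3) gives
$$\dot Y_1=c_1Y_1+d_1,\qquad\dot Y_2=c_2Y_2-2s_{t\vartheta}Y_1+d_2,\qquad\dot Y_3=c_3Y_3-4s_{t\vartheta}Y_2+d_3,$$
where $c_i,d_i$ involve only those lower derivatives.

Among the initial values, only $Y_1(0)$ depends on $A_n$, through the term $t_n^3A_n$. Hence $Y_3(y)$ is affine in $A_n$, with slope $4t_n^3f_{t\vartheta}^2\,y^2+O(y^3)$, where $f_{t\vartheta}=-3t_n^2\ne0$. Choose $y_n\in(0,t_n)$ at which this slope is nonzero.

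By (6), $2\partial_\vartheta\underline\omega$ equals $-Y_3/s_t$ plus terms independent of $A_n$. So we can choose $A_n$ to make $|\partial_\vartheta\underline\omega|\ge1$ at $y=y_n$. At these points $\Omega^2|\nabla_S\underline\omega|_{g_S}\gtrsim1/t_n$, and (II′) fails. ∎
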